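\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Lg{\Lambda_\gamma}
\def\Lm{\Lambda_\mu}
\def\LL{\mathcal{L}}
\def\dv{\operatorname{div}}

\title[Gaussian isoperimetry meets the principal frequency]{Gaussian isoperimetry meets the principal frequency: the sharp upper bounds for neighborhoods, shifts and dilations, via calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gaussian principal frequency obeys sharp comparison theorems which were known for the Gaussian measure. When the principal frequency of an open set is fixed, that of its $r$-neighborhood is maximized for the half-space; this is the analogue of the Gaussian isoperimetric theorem. Together with a sharp bound for shifts, it gives the Ehrhard--Borell inequality for the principal frequency of convex sets, whenever one of the two coefficients is at least $1$. We also prove the analogue of the S-inequality for dilations of symmetric convex sets, in its real and complex forms. The first result has a sharp version on weighted manifolds of non-negative curvature, where it extends Cheng's eigenvalue comparison theorem from balls to neighborhoods of arbitrary sets.

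These are upper bounds for the principal frequency, whereas rearrangements produce lower bounds. We integrate instead a vector field built from the logarithmic gradient of the first eigenfunction. The information about special functions which makes this work is the concavity of a single planar curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected $n$-dimensional Riemannian manifold without boundary, carrying a measure $\mu$ with smooth density $e^{-V}$, and let
$$Lu=\Delta u-\langle\nabla V,\nabla u\rangle.$$
Our main example is $\R^n$ with the standard Gaussian measure $\gamma$. The principal frequency and the torsional rigidity of a non-empty open set $K\subset M$ are
$$\Lm(K)=\inf_{u\in C_c^\infty(K)}\frac{\int|\nabla u|^2d\mu}{\int u^2d\mu},\qquad T_\mu(K)=\sup_{u\in C_c^\infty(K)}\frac{(\int u\,d\mu)^2}{\int|\nabla u|^2d\mu}.$$
We write $K_r=\{x:\operatorname{dist}(x,K)<r\}$.

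For the Lebesgue measure, two kinds of sharp estimates for the principal frequency $\Lambda$ are classical. Rearrangements bound it from \emph{below}: the ball minimizes $\Lambda$ when the volume is fixed (Faber and Krahn), or when the torsional rigidity is fixed (Kohler-Jobin \cite{KJ}). The Brunn--Minkowski theory bounds it from \emph{above}: by the work of Brascamp and Lieb \cite{BrL} and by scaling, $\Lambda^{-1/2}$ is concave under Minkowski addition. In particular, the ball maximizes $\Lambda(K_r)$ when $\Lambda(K)$ is fixed.

In the Gauss space, the lower bounds are well understood. The half-space minimizes $\Lg$ when the measure is fixed (Ehrhard \cite{Ehr2}, Carlen and Kerce \cite{CK}), and also when $T_\gamma$ is fixed, as was shown by Herscovici and Livshyts \cite{HL}; see \cite{CFMW} for the $p$-Laplacian. For upper bounds, the natural guide is the theory of the Gaussian measure itself. If $H$ is a half-space with $\gamma(H)=\gamma(K)$, then $\gamma(K_r)\geq\gamma(H_r)$, by the isoperimetric theorem of Sudakov and Tsirelson \cite{ST} and Borell \cite{Bor1}. Half-spaces are also extremal for shifts (Kuelbs and Li \cite{KL}). The inequality of Ehrhard \cite{Ehr1} and Borell \cite{Bor2} states that for convex $K,Q$ and $\alpha,\beta>0$ with $\alpha+\beta\geq1$,
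$$\Phi^{-1}\big(\gamma(\alpha K+\beta Q)\big)\geq\alpha\Phi^{-1}(\gamma(K))+\beta\Phi^{-1}(\gamma(Q)),$$
where $\Phi$ is the Gaussian distribution function. Finally, the S-inequality of Lata\l a and Oleszkiewicz \cite{LO} states that strips are extremal for dilations of symmetric convex sets.

To our knowledge, none of these theorems had a counterpart for $\Lg$. The closest result is that of Colesanti, Francini, Livshyts and Salani \cite{CFLS}: $\Lg$ is convex under Minkowski addition. It corresponds to the log-concavity of $\gamma$, and is not an equality for half-spaces. Several attempts to carry the homogeneous Euclidean inequalities over to the Gauss space have been refuted, see Mar\'in Sola and Salerno \cite{MS}, and Nguyen and Stancu \cite{NS}. One can also apply inequalities for $\gamma$ to discretized paths of the Ornstein--Uhlenbeck process, as in Faifman and Polterovich \cite{FP}. But the paths which stay in a half-space do not form a half-space, so the theorems above lose their sharpness in this way.

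In this paper we prove

\begin{theorem}\label{thm-iso}
Let $K\subset\R^n$ be a non-empty open set, and let $H$ be a half-space with $\Lg(H)=\Lg(K)$. Then for every $r>0$,
$$\Lg(K_r)\leq\Lg(H_r).$$
For a connected $K$, equality holds for some $r>0$ if and only if $K$ is contained in a rotation of $H$.
\end{theorem}

Define $s(K)\in(-\infty,\infty]$ by $\Lg(K)=\Lg(\{x_1<s(K)\})$. This number plays the role of $\Phi^{-1}(\gamma(K))$, and Theorem \ref{thm-iso} reads $s(K_r)\geq s(K)+r$.

\begin{theorem}\label{thm-EB}
Let $K,Q\subset\R^n$ be non-empty open sets, with $Q$ convex.
\begin{enumerate}
\item $s(K+z)\geq s(K)-|z|$ for all $z\in\R^n$.
\item $s(K+\beta Q)\geq s(K)+\beta s(Q)$ for all $\beta>0$.
\item If $K$ is convex too, then for all $\alpha,\beta>0$ with $\max(\alpha,\beta)\geq1$,
$$s(\alpha K+\beta Q)\geq\alpha s(K)+\beta s(Q).$$
\end{enumerate}
\end{theorem}

Parallel half-spaces give equality in (2) and (3). We do not obtain the rest of Borell's range, that is, $\alpha,\beta<1$ with $\alpha+\beta\geq1$.

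\begin{theorem}\label{thm-S}
Let $K\neq\R^n$ be a non-empty open convex set with $K=-K$, and let $S=\{|x_1|<R\}$ be the strip with $\Lg(S)=\Lg(K)$. Then
$$\Lg(\alpha K)\leq\Lg(\alpha S)\ \text{ for }\alpha\geq1,\qquad \Lg(\alpha K)\geq\Lg(\alpha S)\ \text{ for }0<\alpha\leq1.$$
If $\R^n=\C^{n/2}$ and $e^{i\phi}K=K$ for all real $\phi$, the same holds with the cylinder $S=\{|z_1|<R\}$ of the same principal frequency in place of the strip.
\end{theorem}

For the measure, the complex statement was formulated as a conjecture; see \cite{Tk,NT} for partial results.

Theorem \ref{thm-iso} depends only on curvature. Let $\kappa\geq0$ and $\max(n,2)\leq N\leq\infty$, with $(\kappa,N)\neq(0,\infty)$, and put $a=\frac1{N-1}\in[0,1]$. The condition $CD(\kappa,N)$ means that
$$\operatorname{Ric}+\nabla^2V-\frac{dV\otimes dV}{N-n}\geq\kappa,$$
where $V$ is constant if $N=n$. The Gauss space satisfies $CD(1,\infty)$. The model for $CD(\kappa,N)$ is an interval $I=(t_-,t_+)$ with a weight $J$:
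\begin{enumerate}
\item[(i)] $I=\R$ and $J=e^{-\kappa t^2/2}$, if $N=\infty$;
\item[(ii)] $I=(0,\infty)$ and $J=t^{N-1}$, if $\kappa=0$;
\item[(iii)] $I=(0,\pi/\sqrt{a\kappa})$ and $J=\sin^{N-1}(\sqrt{a\kappa}\,t)$, otherwise.
\end{enumerate}
For $R\in I$, let $\lambda(R)$ be the lowest eigenvalue of $-J^{-1}(J\psi')'$ on $(t_-,R)$, with the Dirichlet condition at $R$ only. This is the principal frequency of a Gaussian half-space in case (i), and, for integer $N$, that of a Euclidean ball or a spherical cap in cases (ii) and (iii). Put $\lambda(R)=0$ for $R\geq t_+$.

\begin{theorem}\label{thm-CD}
Suppose that $(M,\mu)$ satisfies $CD(\kappa,N)$. If $K\subset M$ is a non-empty open set and $\Lm(K)\leq\lambda(R)$ for some $R\in I$, then $\Lm(K_r)\leq\lambda(R+r)$ for all $r>0$.
\end{theorem}

When $N<\infty$ and $K$ shrinks to a point, this is Cheng's comparison theorem \cite{Ch} for non-negative curvature. Thus Theorem \ref{thm-CD} is related to Cheng's theorem as the inequalities of L\'evy--Gromov \cite{Gr} and Bakry--Ledoux \cite{BL} are related to the volume comparison for balls. Nothing is assumed about the boundary of $K$. We do not treat $\kappa<0$.

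Theorems \ref{thm-iso}, \ref{thm-S} and \ref{thm-CD} come from one construction. By Hadamard's formula, they amount to sharp lower bounds for integrals of $|\nabla u|^2$ over the boundary, where $u$ is the first eigenfunction. We write each integral as the flux of a vector field whose divergence is at least a constant, with equality on the model. Several ingredients have a history. Bochner's formula for $\nabla\log u$ goes back to Li and Yau \cite{LY}, and the logarithmic derivative of a model eigenfunction is the test function in the method of Bossel \cite{Bos}. Gradient comparison with a one-dimensional model appears in Kr\"oger \cite{Kr}. Vector fields with a signed divergence underlie the monotonicity formulas of \cite{Col,AFM}. The new point is Proposition \ref{prop-cal}, which produces the required field without any scaling symmetry.

Section 2 collects the preliminaries, and Section 3 contains the calibration. Theorems \ref{thm-iso} and \ref{thm-CD} are proved in Section 4, and Theorems \ref{thm-EB} and \ref{thm-S} in Section 5.

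\section{Preliminaries}

\subsection{General}

A \emph{smooth domain} is a connected, relatively compact open set with smooth non-empty boundary. Unless $K=M$ is compact, $\Lm(K)$ is the infimum of $\Lm(D)$ over smooth domains $D\Subset K$.

The \emph{ground state} of a smooth domain $D$ is the function $u>0$ with
$$Lu=-\Lambda u\ \text{ in }D,\qquad u|_{\partial D}=0,\qquad\int_Du^2d\mu=1,$$
where $\Lambda=\Lm(D)>0$. It is smooth up to the boundary, and $\nabla u\neq0$ on $\partial D$ by Hopf's lemma. Its critical set has measure zero, because $\nabla^2u=0$ almost everywhere on this set, while $Lu\neq0$.

Let $n_x$ be the outer unit normal, and let $\mu_{\partial D}$ be the surface measure with weight $e^{-V}$. We use Hadamard's formula (see e.g. \cite{HP}): if $D^t$ is a smooth deformation of $D=D^0$ with normal velocity $\varphi$, then
\begin{equation}\label{hadamard}
\frac{d}{dt}\Big|_{t=0}\Lm(D^t)=-\int_{\partial D}\varphi\,|\nabla u|^2d\mu_{\partial D}.
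\end{equation}

\subsection{The principal frequency of a half-space, and the other models}

Besides (i)--(iii), we need the model of the strip ($k=1$) and of the complex cylinder ($k=2$):
\begin{enumerate}
\item[(iv)] $I=(0,\infty)$ and $J=t^{k-1}e^{-t^2/2}$.
\end{enumerate}
We define $\lambda(R)$ for it in the same way. In all four cases $\lambda$ is a smooth decreasing bijection of $I$ onto $(0,\infty)$. Fix $R\in I$, put $\Lambda=\lambda(R)$, and let $\psi$ be the positive eigenfunction on $(t_-,R)$ with $\int\psi^2J=1$. Then
$$\lambda'(R)=-\psi'(R)^2J(R).$$
If $t_-=0$, then $\psi$ is even and analytic near $0$, and $\psi(0)>0$. In case (i), $\psi$ is a Hermite function. It is entire, and $\psi\sim c|t|^{\Lambda/\kappa}$ as $t\to-\infty$; this asymptotic formula may be differentiated. Put
$$\rho=\psi^2J,\qquad q=-\frac{\psi'}{\psi},\qquad m=\frac{J'}{J}.$$
Since $J\psi'=-\Lambda\int_{t_-}^t\psi J$, we have $q>0$. The eigenvalue equation gives
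\begin{equation}\label{riccati}
q'=\Lambda+q^2-mq,\qquad\rho'=(m-2q)\rho,\qquad(\rho q)'=(\Lambda-q^2)\rho.
\end{equation}
As $t\to t_-$, both $q$ and $\rho q$ tend to $0$. As $t\to R$,
\begin{equation}\label{atR}
q\to\infty,\qquad\rho q\to0,\qquad\rho q^2\to|\lambda'(R)|,\qquad\rho q'\to|\lambda'(R)|.
\end{equation}
The next two lemmas identify the concave curve mentioned in the abstract.

\begin{lemma}\label{lem-model}
In cases (i)--(iii), let $\sigma=J^a$ and
$$\Sigma=\sigma'(\Lambda+q^2)+\kappa\sigma q,\qquad U=\sigma\rho q'.$$
Then $q'>0$, $U(t)=\int_{t_-}^t\Sigma\rho$, and $U(R)=\sigma(R)|\lambda'(R)|$. Moreover, $\Sigma$ is a concave function of $q^2$, strictly so in case (i).
\end{lemma}

\begin{proof}
In these cases $m'=-\kappa-am^2$, $\sigma'=am\sigma$ and $\sigma''=-a\kappa\sigma$. From \eqref{riccati},
\begin{equation}\label{flux1d}
(\rho q')'=-m'q\rho=(\kappa+am^2)q\rho.
\end{equation}
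Since $\rho q'\to0$ at $t_-$, we get $q'>0$. Next,
$$U'=\sigma\rho\,\big(am(q'+mq)+\kappa q\big)=\Sigma\rho,$$
and the value of $U(R)$ is given by \eqref{atR}. Using $\Lambda+q^2-mq=q'$ once more, we find $\Sigma'=2\sigma'qq'+(1-a)\kappa\sigma q'$, that is,
$$\frac{d\Sigma}{d(q^2)}=\sigma'+\frac{(1-a)\kappa}{2}\cdot\frac{\sigma}{q}.$$
This equals $\kappa/(2q)$ in case (i), and $1$ in case (ii). In case (iii), $\sigma'$ decreases, so it suffices to show that $y=q/\sigma$ increases. This is clear where $\sigma'<0$. In general, $\sigma y'=\Lambda+q^2-N\sigma'y$, and differentiation gives
$$(\psi^2\sigma^{N+1}y')'=\psi^2\sigma^Nq\,(2\sigma'y+Na\kappa).$$
The right-hand side is positive as long as $\sigma'\geq0$, and $\psi^2\sigma^{N+1}y'$ vanishes at $0$. Hence $y'>0$ there as well.
\end{proof}

\begin{lemma}\label{lem-cyl}
In case (iv), let
$$\Sigma=2(tq+\Lambda),\qquad U=\rho\,(tq)'.$$
Then $q'>0$, $U(t)=\int_0^t\Sigma\rho$, and $U(R)=R|\lambda'(R)|$. Moreover, $\Sigma$ is an increasing concave function of $q^2$.
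\end{lemma}

\begin{proof}
Here \eqref{riccati} reads $tq'+(k-1)q=\Lambda t+tq^2+t^2q$. The Taylor coefficients of $q=\sum_{j\geq0}c_jt^{2j+1}$ therefore satisfy
$$kc_0=\Lambda,\qquad(2j+k)c_j=c_{j-1}+\sum_{i=0}^{j-1}c_ic_{j-1-i},$$
so they are positive. By Pringsheim's theorem the series converges on $[0,R)$. Thus $q'$ is positive and increasing, and $q/t$ is increasing. It follows that
$$\frac{d\Sigma}{d(q^2)}=\frac1{q'}+\frac tq$$
is positive and decreasing. Finally, $(\rho q')'=-m'q\rho$ and \eqref{riccati} give
$$U'=\rho\,\big(\Lambda-q^2+q'-tm'q\big)=\rho\,\big(2\Lambda-(tm)'q\big)=\Sigma\rho.$$
We have $U(0)=0$, and the value of $U(R)$ is given by \eqref{atR}.
\end{proof}

\subsection{The logarithmic gradient of the ground state}

Let $u$ be the ground state of a smooth domain $D$, and let $\Lambda=\Lm(D)$. Put
$$d\nu=u^2d\mu,\qquad p=-\nabla\log u,\qquad e=p/|p|\quad(\text{where }p\neq0).$$
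Let $\dv_\nu$ be the divergence with respect to the probability measure $\nu$, and let $\LL=\dv_\nu\nabla$. For a smooth function $v$,
\begin{equation}\label{doob}
\LL(v/u)=(Lv+\Lambda v)/u,\qquad\text{and}\qquad\dv_\nu p=\Lambda-|p|^2.
\end{equation}

\begin{lemma}\label{lem-bochner}
Assume $CD(\kappa,N)$, and let $z=\langle\nabla|p|,e\rangle$. Then on $\{p\neq0\}$,
\begin{equation}\label{bochner}
\LL|p|\geq\kappa|p|+\frac{a\,(\Lambda+|p|^2-z)^2+\big|\nabla|p|-ze\big|^2}{|p|}.
\end{equation}
In the Gauss space,
\begin{equation}\label{gauss-id}
\LL|p|=|p|\,(1+|\nabla e|^2),\qquad\LL\langle x,p\rangle=2\big(\langle x,p\rangle+\Lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
Take an orthonormal frame with $e_1=e$. By Bochner's formula,
$$|\nabla u|\,\big(L|\nabla u|+\Lambda|\nabla u|\big)=\sum_{j>1}u_{1j}^2+\sum_{i,j>1}u_{ij}^2+(\operatorname{Ric}+\nabla^2V)(\nabla u,\nabla u).$$
By \eqref{doob}, the left-hand side is $u^2|p|\,\LL|p|$. The two sums add up to $|\nabla u|^2|\nabla e|^2$, which gives the first identity in \eqref{gauss-id}. In general, the first sum equals $u^2|\nabla|p|-ze|^2$. By the Cauchy--Schwarz inequality,
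$$\sum_{i,j>1}u_{ij}^2+\frac{\langle\nabla V,\nabla u\rangle^2}{N-n}\geq a\,(Lu-u_{11})^2.$$
Since $z=|p|^2-u_{11}/u$, we have $Lu-u_{11}=-u(\Lambda+|p|^2-z)$, and \eqref{bochner} follows.

In the Gauss space, $(L+\Lambda)\langle x,\nabla u\rangle=2\Delta u=2\langle x,\nabla u\rangle-2\Lambda u$. By \eqref{doob}, this is the second identity in \eqref{gauss-id}.
\end{proof}

\section{The calibrating functions}

In this section $\Sigma$ and $U$ are as in Lemma \ref{lem-model} or Lemma \ref{lem-cyl}. We use only that $q'>0$, that $U=\int_{t_-}^t\Sigma\rho$ is positive on $(t_-,R]$, and that $\Sigma$ is concave in $q^2$.

\begin{prop}\label{prop-cal}
Let $C=U(R)$. There are smooth functions $f,\theta$ on $(t_-,R)$ such that
\begin{equation}\label{cal}
\theta'=\frac{2f'U}{\rho q},\qquad f\Sigma-\frac{f'U}{\rho}-\theta\,(\Lambda-q^2)=C,
\end{equation}
and
\begin{enumerate}
\item $f>0$, $f'\geq0$, and $f\to1$ as $t\to R$; if $\Sigma$ is strictly concave in $q^2$, then $f'>0$;
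\item $\theta$ is non-decreasing and bounded near $t_-$, and $\theta/q\to0$ as $t\to R$;
\item if $\Sigma$ is non-decreasing, then $\theta\leq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\ell=\Lambda-q^2$ and $\Xi=d\Sigma/d(q^2)$, and let
$$A=\int_{t_-}^t\rho,\qquad B=\rho q=\int_{t_-}^t\ell\rho,\qquad G=\frac AB,\qquad Y=\frac UB.$$

\textbf{Step 1: $Y$ is a concave function of $G$.} We have $G'=\rho P/B^2$ and $Y'=\rho E/B^2$, where
$$P=B-\ell A=\int_{t_-}^t\big(q(t)^2-q(y)^2\big)\rho(y)\,dy>0,\qquad E=\Sigma B-\ell U.$$
So $G$ is increasing, and $dY/dG=E/P$. Further, $P'=(q^2)'A$ and $E'=(q^2)'(\Xi B+U)$. Therefore
\begin{align*}
E'P-EP'&=(q^2)'B\,\big(U-\Sigma A+\Xi\,(B-\ell A)\big)\\
&=(q^2)'B\int_{t_-}^t\Big(\Sigma(y)-\Sigma(t)-\Xi(t)\big(q(y)^2-q(t)^2\big)\Big)\rho(y)\,dy.
\end{align*}
The integrand is non-positive, as a concave function lies below its tangent. Hence $dY/dG$ is non-increasing, and it is strictly decreasing in the strictly concave case.

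\textbf{Step 2: the construction.} As $t\to R$ we have $A\to1$ and $B\to0$, so $G\to\infty$ and $Y/G=U/A\to C$. Regarding $Y$ as a function of $G$, define
\begin{equation}\label{f-def}
f=C\,Y(G)\int_G^\infty\frac{dg}{Y(g)^2},\qquad\theta=fY-CG.
\end{equation}
Then $f>0$, and $f\to1$ because $Y\sim CG$. With a dot denoting $d/dG$,
\begin{equation}\label{f-der}
\dot f=C\dot Y(G)\int_G^\infty\frac{dg}{Y(g)^2}-\frac{C}{Y(G)}=C\int_G^\infty\frac{\dot Y(G)-\dot Y(g)}{Y(g)^2}\,dg.
\end{equation}
By Step 1, this proves (1).

The first equality in \eqref{f-der} says that $f'Y=fY'-CG'$. Hence $\theta'=2f'Y$, which is the first identity in \eqref{cal}. To get the second one, differentiate $fU-\theta B=CA$ and substitute $\theta'B=2f'U$.

Since $\theta$ and $G$ are non-decreasing and $\theta\geq-CG$, the function $\theta$ is bounded near $t_-$. Also $\theta/q=(fU-CA)/(\rho q^2)\to0$ at $R$, by \eqref{atR}. This proves (2).

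If $\Sigma$ is non-decreasing, then so is its average $U/A=Y/G$. Thus $Y(g)\geq gY(G)/G$ for $g\geq G$, and \eqref{f-def} gives $fY\leq CG$. This proves (3).
\end{proof}

\section{The sharp bound for the normal derivative, and the proofs of Theorems \ref{thm-iso} and \ref{thm-CD}}

Throughout this section, $(M,\mu)$ satisfies $CD(\kappa,N)$, and $\lambda$ refers to the corresponding model. When $\Lm(K)>0$, we write $s(K)=\lambda^{-1}(\Lm(K))$; in the Gauss space this agrees with the earlier notation.

Lower bounds for the normal derivative of eigenfunctions, with constants depending on the domain, are well studied; see e.g. Hassell and Tao \cite{HT}. For the ground state, the following bound is sharp, and depends on the domain only through its principal frequency.

\begin{theorem}\label{thm-flux}
Let $D$ be a smooth domain with ground state $u$, and let $R=s(D)$. Then
$$\int_{\partial D}|\nabla u|^2d\mu_{\partial D}\geq|\lambda'(R)|.$$
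In the Gauss space, more precisely,
\begin{equation}\label{remainder}
\int_{\partial D}|\nabla u|^2d\gamma_{\partial D}\geq|\lambda'(R)|+\int_{\{p\neq0\}}\Big(fq\,|\nabla e|^2+f'q'\,|\nabla\tau-e|^2\Big)\,d\nu,
\end{equation}
where $\tau=q^{-1}(|p|)$, and $f,f',q,q'$ are evaluated at $\tau$.
\end{theorem}

\begin{proof}
Take $f,\theta$ from Proposition \ref{prop-cal}, with $\Sigma,U$ from Lemma \ref{lem-model}, and let $h=\sigma f$. Since $q$ is an increasing diffeomorphism of $(t_-,R)$ onto $(0,\infty)$, the function $\tau=q^{-1}(|p|)$ is smooth on $\{p\neq0\}$. All functions of one variable below are evaluated at $\tau$; in particular $q=|p|$. Consider the vector field
$$Z=h\,\nabla|p|-\theta\,p.$$

\textbf{Step 1: $\dv_\nu Z\geq C$.} We have $\nabla\tau=\nabla|p|/q'$, and $\theta'=2\sigma f'q'/q$ by \eqref{cal}. Together with \eqref{doob}, this gives
\begin{equation}\label{divZ}
\dv_\nu Z=h\,\LL|p|+\frac{h'}{q'}\big|\nabla|p|\big|^2-2\sigma f'z-\theta\,(\Lambda-q^2).
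\end{equation}
Write $W=\Lambda+q^2=q'+mq$. As $h'=\sigma f'+amh$,
$$\omega:=\frac{h'}{q'}+\frac{ah}{q}=\frac1{q'}\Big(\sigma f'+\frac{ahW}{q}\Big)\geq0.$$
Insert \eqref{bochner} into \eqref{divZ}, and use $|\nabla|p||^2=z^2+|\nabla|p|-ze|^2$. The coefficient of $|\nabla|p|-ze|^2$ is $h'/q'+h/q\geq\omega\geq0$, since $a\leq1$, and we discard this term. What remains is
\begin{align*}
\dv_\nu Z&\geq\omega z^2-2\omega q'z+\kappa hq+\frac{ahW^2}{q}-\theta\,(\Lambda-q^2)\\
&\geq-\omega\,(q')^2+\kappa hq+\frac{ahW^2}{q}-\theta\,(\Lambda-q^2)\\
&=-\sigma f'q'+\kappa hq+amhW-\theta\,(\Lambda-q^2).
\end{align*}
Here $\sigma q'=U/\rho$ and $\kappa hq+amhW=f\Sigma$. So the last line equals $C$, by \eqref{cal}.

In the Gauss space, $\sigma=1$, $\Sigma=q$ and $U/\rho=q'$. Using \eqref{gauss-id} in \eqref{divZ}, we get the identity
\begin{equation}\label{divZgauss}
\dv_\nu Z=C+fq\,|\nabla e|^2+f'q'\,|\nabla\tau-e|^2.
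\end{equation}

\textbf{Step 2: integration.} Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\delta,\varepsilon>0$, the outer normal to $D^\delta=\{u>\delta\}$ is $e$, and $|p|>2$ on $D\setminus D^\delta$. Thus
$$\int_{D^\delta}\zeta\Big(\frac{|p|}\varepsilon\Big)\dv_\nu Z\,d\nu=\int_{\partial D^\delta}u^2\langle Z,e\rangle\,d\mu_{\partial D^\delta}-\frac1\varepsilon\int_{D^\delta}\zeta'\Big(\frac{|p|}\varepsilon\Big)\langle Z,\nabla|p|\rangle\,d\nu.$$
On $\{\varepsilon<|p|<2\varepsilon\}$ we have $\langle Z,\nabla|p|\rangle\geq-2\varepsilon|\theta|\,|\nabla|p||$, because $h>0$. Both $\theta$ and $\nabla|p|$ are bounded there, uniformly in $\varepsilon$. Hence the last term, with its sign, is at most a constant times $\nu(\{0<|p|<2\varepsilon\})$, which tends to $0$ with $\varepsilon$. By monotone convergence,
$$\int_{D^\delta\cap\{p\neq0\}}\dv_\nu Z\,d\nu\leq\int_{\partial D^\delta}u^2\langle Z,e\rangle\,d\mu_{\partial D^\delta}.$$
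Now
$$u^2\langle Z,e\rangle=h\,\big(|\nabla u|^2-u\,\nabla^2u(e,e)\big)-\frac\theta q\,|\nabla u|^2.$$
As $\delta\to0$, we have $\tau\to R$ uniformly on $\partial D^\delta$, so $h\to\sigma(R)$ and $\theta/q\to0$. Since $\nu(\{p\neq0\})=1$, Step 1 yields
$$\sigma(R)\int_{\partial D}|\nabla u|^2d\mu_{\partial D}\geq\int_{\{p\neq0\}}\dv_\nu Z\,d\nu\geq C=\sigma(R)|\lambda'(R)|.$$
In the Gauss space, \eqref{divZgauss} gives \eqref{remainder}.
\end{proof}

The neighborhoods of a smooth domain need not stay smooth. Sard's theorem and monotonicity take care of this.

\medskip
\textbf{Proof of Theorem \ref{thm-CD}.} We may assume that $\Lm(K_r)>0$. It suffices to prove $s(E_r)\geq s(E)+r$ for smooth domains $E\Subset K$. Indeed, taking the supremum over $E$ then gives $s(K_r)\geq s(K)+r\geq R+r$.

Fix $0<\varepsilon<r/2$. By \cite{GW}, there is a smooth function $g$ with $|g-\operatorname{dist}(\cdot,E)|<\varepsilon$ and $|\nabla g|\leq1+\varepsilon$. For $\varepsilon<t<r-\varepsilon$, let $D(t)$ be the component of $\{g<t\}$ which contains $E$. Then $E\subset D(t)\subset E_r$, and the function $\phi(t)=s(D(t))$ is non-decreasing.

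Almost every $t$ is both a regular value of $g$ and a point of differentiability of $\phi$. For such $t$, the set $D(t)$ is a smooth domain; its boundary is non-empty since $\Lm(K_r)>0$. Moreover, $D(t+\delta)$ contains the $\frac{\delta}{1+\varepsilon}$-neighborhood of $D(t)$. By \eqref{hadamard} with $\varphi=1$, and by Theorem \ref{thm-flux},
\begin{equation}\label{phi}
(1+\varepsilon)\,\phi'(t)\geq\frac{1}{|\lambda'(\phi(t))|}\int_{\partial D(t)}|\nabla u|^2d\mu_{\partial D(t)}\geq1,
\end{equation}
where $u$ is the ground state of $D(t)$. Since $\phi$ is monotone,
\begin{equation}\label{intphi}
s(E_r)-s(E)\geq\int_\varepsilon^{r-\varepsilon}\phi'(t)\,dt\geq\frac{r-2\varepsilon}{1+\varepsilon}.
\end{equation}
It remains to let $\varepsilon\to0$. $\square$

\medskip
\textbf{Proof of Theorem \ref{thm-iso}.} The inequality is the case $CD(1,\infty)$ of Theorem \ref{thm-CD}. If $K$ is contained in a rotation of $H$, the opposite inequality holds by monotonicity.

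Suppose now that $K$ is connected and $s(K_r)=s(K)+r$. Applying the inequality to $K$ and to $K_t$, we get $s(K_t)=s(K)+t$ for $0<t\leq r$. Let $\Omega=K_{r/2}$ and $R=s(\Omega)$. The set $\Omega$ is connected, and $s(\Omega_\delta)=R+\delta$ for small $\delta>0$. Its boundary has measure zero, as it lies in a positive level set of a distance function.

Exhaust $\Omega$ by smooth domains $E_j$, and choose $\delta_j\to0$ with $R-s(E_j)=o(\delta_j)$. Repeat the previous proof with $E=E_j$, with $\delta_j$ in place of $r$, and with $\varepsilon=\delta_j/j$. The left-hand side of \eqref{intphi} is at most $\delta_j+o(\delta_j)$, so \eqref{phi} holds at some $t$ with $\phi'(t)\leq1+o(1)$. We obtain smooth domains $D_j$ with $E_j\subset D_j\subset\Omega_{\delta_j}$ and $s(D_j)\to R$, for which the last integral in \eqref{remainder} tends to $0$.

The embedding $W^{1,2}(\R^n,\gamma)\subset L^2(\gamma)$ is compact. Hence, along a subsequence, the ground states $u_j$ of $D_j$ converge in $L^2(\gamma)$ to a function $u\geq0$ of norm $1$, which vanishes almost everywhere outside $\Omega$. By interior estimates the convergence is locally smooth in $\Omega$, and $Lu=-\lambda(R)u$ there. So $u$ is positive, analytic and non-constant in $\Omega$.

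The functions $q,q',G,Y$ depend continuously on $(R,t)$. The integrands in \eqref{f-def} and \eqref{f-der} are non-negative, so $f$ and $f'$ are lower semicontinuous in $(R,t)$, by Fatou's lemma. They are positive by Proposition \ref{prop-cal}. Passing to the limit in \eqref{remainder}, we find that $u$ satisfies $\nabla e=0$ and $\nabla\tau=e$ on $\Omega\cap\{\nabla u\neq0\}$.

On a small ball in this set, $e$ is therefore constant and $u=F(\langle x,e\rangle)$, where $-F'(y)/F(y)=q(y+c)$ for some constant $c$. The equation for $u$ gives $q'(y+c)=\Lambda+q(y+c)^2+y\,q(y+c)$, with $\Lambda=\lambda(R)$. Comparison with \eqref{riccati} shows that $c=0$. Thus $u$ is a multiple of $\psi(\langle x,e\rangle)$ on the ball, and by analyticity on all of $\Omega$. As $u>0$ and $\psi(R)=0$, the connected set $\Omega$ lies in $\{\langle x,e\rangle<R\}$. Hence $K\subset\{\langle x,e\rangle<s(K)\}$. $\square$

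\section{Shifts and dilations in the Gauss space, and the proofs of Theorems \ref{thm-EB} and \ref{thm-S}}

\subsection{Shifts}

In this subsection we use the model (i) with $\kappa=1$.

\begin{lemma}\label{lem-bary}
Let $D\subset\R^n$ be a smooth domain, and $R=s(D)$. Then $\big|\int x\,d\nu\big|\leq2|\lambda'(R)|$.
\end{lemma}

\begin{proof}
By \eqref{riccati}, \eqref{flux1d} and \eqref{atR},
$$b:=\int_{-\infty}^Rt\rho\,dt=-2\int_{-\infty}^Rq\rho\,dt=-2|\lambda'(R)|.$$
Note that $b<R$. By rotation invariance, it suffices to show that $\int x_1d\nu\geq b$.

Extend $u$ by zero, and let $v=u/\psi(x_1)$ on $\{x_1<R\}$. In $D\cap\{x_1<R\}$ we have $\dv_\gamma(\psi^2v\nabla v)=\psi^2|\nabla v|^2\geq0$, and $v$ vanishes on $\partial D$. Integrating over $D\cap\{x_1<t\}$, we see that
$$\eta(t)=\int_{\R^{n-1}}v(t,x')^2d\gamma(x')$$
is non-decreasing on $(-\infty,R)$. On this half-line, the law of $x_1$ under $\nu$ has density $\eta\rho/\sqrt{2\pi}$. Therefore
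$$\sqrt{2\pi}\int(x_1-b)\,d\nu\geq\int_{-\infty}^R(t-b)\,\eta\rho\,dt\geq\eta(b)\int_{-\infty}^R(t-b)\rho\,dt=0.\qedhere$$
\end{proof}

\textbf{Proof of Theorem \ref{thm-EB}.} (1) By exhaustion, we may assume that $K=D$ is a smooth domain. The substitution $u\mapsto ue^{-|x|^2/4}$ shows that $\Lg(D+tz)$ is the first Dirichlet eigenvalue of $-\Delta+\frac14|x+tz|^2-\frac n2$ on $D$. Its derivative at $t=0$ is thus $\frac12\int\langle x,z\rangle d\nu$. Applying Lemma \ref{lem-bary} to each translate of $D$, we get $|\frac{d}{dt}s(D+tz)|\leq|z|$ for all $t$.

(2) We may assume that $Q\neq\R^n$. Let $d$ be the infimum of the support function of $Q$ over the unit sphere. Since $Q$ lies in each of its supporting half-spaces, $s(Q)\leq d$. If $d>0$, then $Q$ contains the centered open ball of radius $d$, so $K+\beta Q\supset K_{\beta d}$, and Theorem \ref{thm-iso} applies. If $d\leq0$, then the closure of $Q$ contains a point $z$ with $|z|=-d$. As $K$ is open, $K+\beta Q\supset K+\beta z$, and (1) applies. In both cases $s(K+\beta Q)\geq s(K)+\beta d$.

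(3) Say $\alpha\geq1$. By convexity, $\alpha K=K+(\alpha-1)K$, and it remains to apply (2) twice. $\square$

\subsection{Dilations}

From now on we use the model (iv). We call a set \emph{invariant} if it is symmetric (case $k=1$), or if it is preserved by multiplication by $e^{i\phi}$ for all $\phi$ (case $k=2$).

Let $D$ be a smooth invariant convex domain, and choose $R$ with $\lambda(R)=\Lg(D)$. The ground state $u$ is invariant, by uniqueness. We use the following result of \cite{CFLS}: the first eigenfunction of the Ornstein--Uhlenbeck operator on a bounded convex domain is log-concave. It follows that $u$ is maximal at the origin, and
$$\langle x,p\rangle\geq\log u(0)-\log u(x)>0\qquad\text{for }x\neq0.$$
The last inequality is strict, since otherwise the analytic function $u$ would be constant along a whole chord of $D$. Hence we may define a smooth function $\tau:D\setminus\{0\}\to(0,R)$ by
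$$\tau\,q(\tau)=\langle x,p\rangle.$$

\begin{lemma}\label{lem-grad}
We have $|p|\leq q(\tau)$ on $D\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $x_0\neq0$, and evaluate $p$, $e$ and $\tau$ at $x_0$. Let $y=\langle x_0,e\rangle>0$, so that $y|p|=\tau q(\tau)$. If $y\geq\tau$, there is nothing to prove. So assume that $y<\tau<R$.

Let $\Pi$ be the orthogonal projection onto $\R e$ if $k=1$, and onto $\C e$ if $k=2$. The set $\{u\geq u(x_0)\}$ is convex, so it lies in $\{\langle x,e\rangle\leq y\}$. Being invariant, it lies in $\{|\Pi x|\leq y\}$. In particular $\Pi x_0=ye$, and $u\leq u(x_0)$ on $D\cap\{|\Pi x|=y\}$.

The function $\psi(|\Pi x|)$ solves the same equation as $u$, and it is positive on $\{|\Pi x|\leq y\}$. So the quotient $u/\psi(|\Pi x|)$ satisfies the maximum principle on $D\cap\{|\Pi x|<y\}$. It vanishes on $\partial D$, and therefore its maximum is attained at $x_0$. Its derivative at $x_0$ in the direction $e$ is then non-negative, which means that $|p|\leq q(y)\leq q(\tau)$.
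\end{proof}

\begin{prop}\label{prop-dil}
With $D$ and $R$ as above,
$$\int_{\partial D}\langle x,n_x\rangle\,|\nabla u|^2d\gamma_{\partial D}\geq R\,|\lambda'(R)|.$$
\end{prop}

\begin{proof}
Take $f,\theta$ from Proposition \ref{prop-cal}, with $\Sigma,U$ from Lemma \ref{lem-cyl}. Then $f$ and $\theta$ are bounded, and $\theta\leq0$. On $D\setminus\{0\}$, evaluating functions of one variable at $\tau$, put
$$Z=f\,\nabla\langle x,p\rangle-\theta\,p.$$
We have $\nabla\langle x,p\rangle=(U/\rho)\nabla\tau$, and $\LL\langle x,p\rangle=\Sigma$ by \eqref{gauss-id}. Using \eqref{doob} and the first identity in \eqref{cal}, we get
$$\dv_\nu Z=f\Sigma+\frac{f'U}{\rho}\Big(|\nabla\tau|^2-\frac2q\langle\nabla\tau,p\rangle\Big)-\theta\,(\Lambda-|p|^2).$$
By Lemma \ref{lem-grad}, the expression in the large parentheses is at least $-|p|^2/q^2\geq-1$, and $\theta|p|^2\geq\theta q^2$. Hence
$$\dv_\nu Z\geq f\Sigma-\frac{f'U}{\rho}-\theta\,(\Lambda-q^2)=C=R\,|\lambda'(R)|.$$

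Integrate over $\{u>\delta\}\setminus\{|x|\leq\varepsilon\}$. Both $p$ and $\nabla\langle x,p\rangle$ vanish at the origin, so the flux through the small sphere tends to $0$ with $\varepsilon$. On $\{u=\delta\}$,
$$u^2\langle Z,e\rangle=f\,\langle x,e\rangle|\nabla u|^2+O(\delta).$$
As $\delta\to0$, we have $\langle x,p\rangle\to\infty$ uniformly on this surface, and therefore $f\to1$. The proposition follows.
\end{proof}

\textbf{Proof of Theorem \ref{thm-S}.} For an invariant open convex set $K\neq\R^n$, let $R(K)=\lambda^{-1}(\Lg(K))$ be the radius of the strip or cylinder with the same principal frequency. Let $D$ be a smooth invariant convex domain. By \eqref{hadamard} with $\varphi=\langle x,n_x\rangle$, and by Proposition \ref{prop-dil} applied to $\alpha D$,
$$\alpha\,\frac{d}{d\alpha}R(\alpha D)\geq R(\alpha D).$$
Thus $R(\alpha D)/\alpha$ is non-decreasing in $\alpha>0$. Exhausting $K$ by such domains, we see that $R(\alpha K)/\alpha$ is non-decreasing too. This is the assertion of the theorem. $\square$

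\begin{remark}
The Gaussian Kohler-Jobin inequality \cite{HL} extends by exhaustion to open sets, in the form $T_\gamma(K)\geq T_\gamma(\{x_1<s(K)\})$. It therefore turns our upper bounds for the principal frequency into sharp lower bounds for the torsional rigidity. For instance, in the setting of Theorem \ref{thm-iso}, we have $T_\gamma(K_r)\geq T_\gamma(H_r)$ for all $r>0$.
\end{remark}

\begin{remark}
Theorem \ref{thm-CD} may be read as a concentration inequality. If $F:M\to\R$ is $1$-Lipschitz, then $\{F<b+r\}$ contains the $r$-neighborhood of $\{F<b\}$. So, under $CD(\kappa,N)$,
$$\Lm(\{F<b\})\leq\lambda(R)\quad\Longrightarrow\quad\Lm(\{F<b+r\})\leq\lambda(R+r).$$
The quantity $\Lm(\{F<b\})$ is the rate at which the diffusion generated by $L$ escapes from $\{F<b\}$. The bound is sharp, and for $N=\infty$ it does not depend on the dimension.
\end{remark}

\end{document}
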